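\documentclass{amsart}
\usepackage{amssymb,latexsym}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\ZZ}{\mathcal Z}
\newcommand{\FF}{\mathcal F}
\newcommand{\tK}[1]{{}^{#1}K}
\newcommand{\fix}{\mathrm{fix}}
\newcommand{\mov}{\mathrm{mov}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\eu}{\operatorname{eu}}
\newcommand{\age}{\operatorname{age}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\To}{\longrightarrow}

\begin{document}

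\title[Stringy product and the inertia orbifold]{Stringy product on twisted orbifold K-theory and the Chen-Ruan cohomology of the inertia orbifold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2010]{Primary 14N35, 19L47; Secondary 19L50, 55N32}
\keywords{Stringy product, twisted orbifold K-theory, Chen-Ruan cohomology, double inertia orbifold}

\begin{abstract}
We determine the stringy ring of Adem-Ruan-Zhang for every compact almost complex orbifold and every twisting, once the orders of the isotropy groups are inverted.

In the first part we show that the transgressed twisting and its multiplicative structure can be chosen to take values in a finite group of roots of unity, even when the degree four class has infinite order.

In the second part we decompose the stringy ring along the twisted sectors. With complex coefficients it is isomorphic to the twisted Chen-Ruan cohomology ring of the inertia orbifold. The isomorphism is defined over an explicit radical extension of a cyclotomic field, and in general none exists over an abelian extension of the rationals. As an application we compute the whole complexified ring of $[T^6/(\Z/2)^3]$ with a non-trivial twisting.
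\end{abstract}
\maketitle

\section{Introduction}

Adem, Ruan and Zhang \cite{ARZ} attach to a compact almost complex orbifold $\X$ and a twisting $\alpha\in H^4(B\X;\Z)$ a ring $\tK{\alpha}^*_{st}(\X)$. Its underlying group is the K-theory of the inertia orbifold $I\X$ twisted by the inverse transgression $\theta$ of $\alpha$. For $\alpha=0$ it is the full orbifold K-theory of Jarvis, Kaufmann and Kimura \cite{JKK}. The purpose of this paper is to identify this ring. With complex coefficients the answer, for all $\X$ and $\alpha$, is a ring isomorphism
\begin{equation}\label{intro}
\tK{\alpha}^*_{st}(\X)\otimes\C\ \cong\ H^*_{CR}(I\X,\theta;\C)\ =\prod_{\Y\in\pi_0(I\X)}H^*_{CR}(\Y,\theta;\C),
\end{equation}
where each sector $\Y$ is regarded as an orbifold in its own right, and its Chen-Ruan cohomology is twisted by $\theta$ (Theorem \ref{thm CR}). We deduce it from a finer decomposition which needs only the orders of the isotropy groups to be inverted, and so retains all the torsion prime to them (Theorem \ref{thm main}).

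Our starting point is the work of Becerra and Uribe \cite{BU}. For abelian quotients and $\alpha=0$ they construct a ring homomorphism from the stringy ring to $H^*_{CR}(\X)$. For finite abelian groups, and twistings that come from the group, they prove a rational decomposition formula compatible with tensor products; the pushforwards in the stringy product are then treated case by case. Edidin, Jarvis and Kimura \cite{EJK} construct the untwisted homomorphism for non-abelian quotients and show that it is an isomorphism on one summand. That summand is the factor $\Y=\X$ in \eqref{intro}. Untwisted abelian symplectic quotients are computed in \cite{GHHK}. The ring isomorphisms of \cite{EJK} and of Hu and Wang \cite{HW} between $K^*(\X)\otimes\C$ and $H^*_{CR}(\X)$ concern another product on another group. The decompositions of twisted K-theory in \cite{AR,TX,DSV} do not involve the stringy product. For $\X=[*/G]$ the stringy ring is the representation ring of the twisted Drinfeld double \cite{KP,VBM}, and in that case \eqref{intro} is due to Lusztig \cite{Lus} for $\alpha=0$ and to Witherspoon \cite{Wit} in general. As far as we know, the general statement is new even for $\alpha=0$.

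In the first part we prepare the twistings. It is shown in \cite{BU} that for finite group quotients the transgressed classes are torsion. We prove that on any compact orbifold the transgressed cocycle, together with the cochain that makes it multiplicative, can be given values in a finite group of roots of unity. Pardon's presentation theorem \cite{Par} then reduces everything to ordinary equivariant K-theory.

In the second part we prove the decomposition. The character of a class in the K-theory of $I\X$ depends on a commuting pair $(a,h)$, and we exchange $a$ and $h$; this idea comes from the case $[*/G]$. In positive dimension the directions normal to the fixed locus of $h$ contribute an extra factor to the product. We remove it with fractional powers of equivariant Euler classes, in analogy with the correction of the Chern character in \cite{JKK}. This is where radicals enter the coefficients, and we show by examples that neither the radicals nor the inverted primes can be dispensed with in general. We end with the orbifold $[T^6/(\Z/2)^3]$, for which the rank and a sample of products were found in \cite{BU}.

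\section{Twistings and characters for the stringy product}

Orbifolds have no boundary and need not be effective or connected. We present them by proper \'etale groupoids and compose arrows from left to right. The coarse space of $\Y$ is $|\Y|$. A \emph{loop} is an arrow whose source and target agree, and $a^u=u^{-1}au$. The inertia orbifold $I\Y$ has the loops as objects and has arrows $u:a\to a^u$. The orbifold $\Y^{[2]}$ is defined in the same way from pairs $(a,b)$ of loops at one object. The maps
$$e_1,e_2,e_3:\Y^{[2]}\to I\Y$$
send $(a,b)$ to $a$, $b$ and $ab$ respectively. They are representable immersions. All K-theories are $\Z/2$-graded, and the Thom class of a complex bundle $W$ restricts to $\lambda_{-1}(W)=\sum(-1)^i\Lambda^iW$, as in \cite{ARZ,BU}.

Throughout, $\X$ is a compact almost complex orbifold and $n$ is the least common multiple of the orders of its isotropy groups. Put $N=n^4$ and $m=n^5$, let $C_N\subset U(1)$ be the group of $N$-th roots of unity, and consider the subrings of $\C$
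$$R_0=\Z[1/n,\,e^{2\pi i/m}],\qquad R=R_0\big[(1-\omega)^{1/n}\ :\ \omega^n=1,\ \omega\neq1\big].$$
One choice of each root $(1-\omega)^{1/n}$ is fixed once and for all. The product of the numbers $1-\omega$ over the $m$-th roots of unity $\omega\ne1$ is $m$, so all of them are units of $R_0$.

\subsection{Obstruction bundle}

Write $T$ for the pullback of $T\X$ to $I\X$ or to $\X^{[2]}$. Over $I\X$ let $T_j\subset T$ be the subbundle on which the loop $a$ acts by $e^{2\pi ij/n}$, for $0\le j<n$. We use the rational class $\FF=\sum_j\frac jnT_j$ of \cite{JKK} only through the vector bundle
$$n\FF:=\bigoplus_j T_j^{\oplus j},$$
whose rank is $n\cdot\age(a)$.

On a component of $\X^{[2]}$ the finite group $\Gamma=\langle a,b\rangle$ acts on the fibers of $T$. Hence $T=\bigoplus_\rho\rho\otimes T_\rho$, where $\rho$ runs over the irreducible representations of $\Gamma$. Hepworth \cite[Theorem 2]{Hep} shows that the obstruction bundle of Chen and Ruan \cite{CR} is
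\begin{equation}\label{D}
D_\X=\bigoplus_\rho T_\rho^{\oplus d_\rho},
\end{equation}
where
$$d_\rho=\age_\rho(a)+\age_\rho(b)-\age_\rho(ab)-\dim\rho^{ab}+\dim\rho^\Gamma$$
(see also \cite{JKK,EJK}). We abbreviate $D=D_\X$. The normal bundle of $e_3$ is $\nu=T^{ab}/T^\Gamma$.

\begin{lemma}\label{lemma obstruction}
Over $\X^{[2]}$ there is an isomorphism of vector bundles
$$(D\oplus\nu)^{\oplus n}\oplus e_3^*(n\FF)\ \cong\ e_1^*(n\FF)\oplus e_2^*(n\FF).$$
\end{lemma}

\begin{proof}
Each term is a sum of copies of the $T_\rho$. By \eqref{D}, the number of copies of $T_\rho$ on either side is $n\age_\rho(a)+n\age_\rho(b)$.
\end{proof}

\subsection{Stringy product on twisted orbifold K-theory}

If $\beta$ is a $U(1)$-valued 2-cocycle on $\Y$, the group $\tK{\beta}^*(\Y)$ is built from bundles on which the arrows act with $(x\cdot u)\cdot v=\beta(u,v)\,x\cdot(uv)$. In general these are Hilbert bundles with Fredholm operators \cite{TXL}. For a 1-cochain $\gamma$, replacing $x\cdot u$ by $\gamma(u)\,x\cdot u$ gives an isomorphism $\gamma_*:\tK{\beta}^*(\Y)\to\tK{\beta\,\delta\gamma}^*(\Y)$.

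As in \cite{ARZ}, a twisting of $\X$ is a continuous $U(1)$-valued 3-cocycle $\phi$ on a groupoid presenting $\X$. We denote its class by $\alpha\in H^4(B\X;\Z)$. Define
\begin{equation}\label{theta gamma}
\theta_a(u,v)=\frac{\phi(a,u,v)\,\phi(u,v,a^{uv})}{\phi(u,a^u,v)},\qquad
\gamma_u(a,b)=\frac{\phi(a,b,u)\,\phi(u,a^u,b^u)}{\phi(a,u,b^u)}.
\end{equation}
Then $\theta$ is a 2-cocycle on $I\X$, the inverse transgression of $\phi$, and $\gamma$ is a 1-cochain on $\X^{[2]}$ with
$$e_3^*\theta=e_1^*\theta\cdot e_2^*\theta\cdot\delta\gamma.$$
See \cite{ARZ}; for finite groups these formulas go back to \cite{DPR}.

\begin{definition}[\cite{ARZ}]
The stringy ring $\tK{\alpha}^*_{st}(\X)$ is the group $\tK{\theta}^*(I\X)$ with the product
$$x\star y=e_{3!}\big(\gamma_*(e_1^*x\otimes e_2^*y)\otimes\lambda_{-1}(D)\big).$$
\end{definition}

The ring is unchanged when $\phi$ is pulled back along an equivalence of groupoids. If $\phi$ is multiplied by $\delta\eta$, put $r_a(u)=\eta(u,a^u)/\eta(a,u)$. Substitution in \eqref{theta gamma} shows that $\theta$ gets multiplied by $\delta r$, and $\gamma_u(a,b)$ by
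$$\frac{r_{ab}(u)}{r_a(u)\,r_b(u)}\cdot\frac{\eta(a^u,b^u)}{\eta(a,b)}.$$
The last fraction is the coboundary of a function on the objects of $\X^{[2]}$, so it acts trivially on K-theory. Therefore $r_*$ is a ring isomorphism, and we are free to change $\phi$ in both ways.

\subsection{Inverse transgression map}

The class $\alpha$ may have infinite order, and then $\phi$ cannot be made locally constant. But the values of $\phi$ that occur in \eqref{theta gamma} can. Recall that a cochain is \emph{normalized} if it equals $1$ whenever one of its arguments is an identity.

\begin{proposition}\label{prop finite}
After pullback along an equivalence of groupoids, $\phi$ is cohomologous to a normalized cocycle whose value lies in $C_N$ whenever one of its three arguments is a loop.
\end{proposition}

\begin{proof}
In this proof $U(1)$ is written additively. Cover $|\X|$ by finitely many open sets $U_i=V_i/\Gamma_i$, where $V_i$ is a chart and $\Gamma_i$ is an isotropy group. Replace $V_i$ by the disjoint union of $n/|\Gamma_i|$ copies of itself, and pull the groupoid back to $\bigsqcup V_i$. For an object $y$ over $U_i$, the set $A_i(y)$ of arrows from $y$ to points of $V_i$ now has exactly $n$ elements. As $y$ varies these sets form a covering space. Let $\pi$ be the projection from our groupoid to the \v Cech groupoid of the cover $\{U_i\}$. It sends every loop to an identity.

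We first average $\phi$. For arrows $w_0,\dots,w_3$ with a common source put
$$\phi[w_0,\dots,w_3]=\phi(w_0^{-1}w_1,\,w_1^{-1}w_2,\,w_2^{-1}w_3).$$
For $y$ over $U_{i_0}\cap\dots\cap U_{i_3}$ let
$$\psi_{i_0i_1i_2i_3}(y)=\sum_{w_j\in A_{i_j}(y)}\phi[w_0,w_1,w_2,w_3].$$
This is continuous and depends only on the image of $y$ in $|\X|$. So $\psi$ is a 3-cochain on the \v Cech groupoid. Put
$$P(w_0,w_1,w_2;w_0',w_1',w_2')=\sum_{r=0}^2(-1)^r\phi[w_0,\dots,w_r,w_r',\dots,w_2'].$$
Since $\phi$ is a cocycle, the usual prism identity gives
$$\phi[w_0',\dots,w_3']-\phi[w_0,\dots,w_3]=\sum_{j=0}^3(-1)^jP(\dots,\widehat{w_j},\dots;\dots,\widehat{w_j'},\dots).$$
For $w_j\in A_{i_j}(y)$, let $\eta_0[w_0,w_1,w_2]$ be the sum of $P(w;w')$ over all $w_j'\in A_{i_j}(y)$. It is unchanged when the $w_j$ are composed on the left with a common arrow, so it defines a continuous 2-cochain. Summing the prism identity over the $n^4$ choices of $w_j'\in A_{i_j}(y)$, we get $\pi^*\psi-n^4\phi=n\,\delta\eta_0$. With $\eta=-n\eta_0$ this reads
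\begin{equation}\label{average}
N\phi=\pi^*\psi+\delta\eta.
\end{equation}

Next we refine the groupoid so that $\eta$ becomes divisible by $N$. Let $X_{ijk}$ be the space of pairs of composable arrows going from $V_i$ through $V_j$ to $V_k$. Its projection to $U_i\cap U_j\cap U_k$ is closed and has finite fibers. Hence $\eta$ has a continuous real lift on the preimage of a small neighborhood of any given point. Choose an open cover $\{U_i'\}$ with $\overline{U_i'}\subset U_i$. Each $x\in|\X|$ then has a neighborhood $W_x$, contained in some $U'_{i(x)}$, such that:
\begin{itemize}
\item for every $i$, either $W_x\subset U_i$ or $W_x\cap U_i'=\emptyset$;
\item if $W_x\subset U_i\cap U_j\cap U_k$, then $\eta$ has a real lift on the part of $X_{ijk}$ over $W_x$.
\end{itemize}
Take finitely many $W_x$ that cover $|\X|$, and pull the groupoid back to the disjoint union of the parts of $V_{i(x)}$ over $W_x$. The new space of composable pairs is the disjoint union, over triples $(x_0,x_1,x_2)$, of the parts of $X_{i(x_0)i(x_1)i(x_2)}$ over $W_{x_0}\cap W_{x_1}\cap W_{x_2}$. If such a piece is not empty, then $W_{x_0}$ meets each $U'_{i(x_j)}$, and so $\eta$ has a real lift on the piece. Thus $\eta=N\xi$ on the new groupoid, with $\xi$ continuous. By \eqref{average}, the cocycle $\phi_1=\phi-\delta\xi$ satisfies $N\phi_1=\pi^*\psi$.

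Finally, the cochain complex of a cosimplicial abelian group has a natural projection $q$ onto the normalized cochains, and $q$ is chain homotopic to the identity. The cocycle $q\phi_1$ is therefore cohomologous to $\phi$, and $Nq\phi_1=\pi^*q\psi$. The right hand side vanishes when one argument is a loop, because $q\psi$ is normalized and $\pi$ sends loops to identities.
\end{proof}

From now on $\phi$ is chosen as in Proposition \ref{prop finite}. Every factor in \eqref{theta gamma} has a loop among its arguments. Hence $\theta$ and $\gamma$ take values in $C_N$, and in particular they are locally constant.

\subsection{K-theory of the Borel construction}\label{section Borel}

By \cite[Corollary 1.3]{Par}, every compact orbifold $\Y$ is a quotient $[P/G]$ of a compact manifold by a unitary group. Thus $K^*(\Y)=K_G^*(P)$. Suppose that the isotropy orders of $\Y$ divide $m$. Let $k^*(\Y)$ be the cohomology of the Borel construction $P\times_GEG$ with coefficients in the spectrum $K[1/n]$. The classifying spaces of the isotropy groups are $\Z[1/n]$-acyclic, so induction on the $G$-cells of $P$ gives
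\begin{equation}\label{coarse}
k^*(\Y)\cong K^*(|\Y|)\otimes\Z[1/n].
\end{equation}
The Borel construction defines a ring map $\tau:K^*(\Y)\to k^*(\Y)$ that preserves Thom classes. We omit $\tau$ when it is applied to a bundle.

We recall the pushforward along a representable immersion $f:\Y\to\ZZ$ of compact orbifolds with complex normal bundle $\nu_f$. One lifts $f$ to an embedding of $\Y$ in a complex vector bundle $W$ over $\ZZ$; this is possible because a compact $G$-manifold embeds in a representation. Then $f_!$ is the composite of the Thom isomorphism of $\nu_f\oplus f^*W$, the extension by zero from a tubular neighborhood to $W$, and the inverse of the Thom isomorphism of $W$. This applies both to $K^*$ and to $k^*$, and the result does not depend on the lift.

We also need local coefficients. A continuous 1-cocycle $\ell$ on $\Y$ with values in $C_N$ defines a principal $C_N$-bundle $\Y_\ell$. Its objects are the pairs $(y,z)$ with $z\in C_N$, and an arrow $u:y\to y'$ takes $(y,z)$ to $(y',z\ell(u))$. Put
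$$k^*(\Y;\ell)=\{x\in k^*(\Y_\ell)\otimes R_0\ :\ z^*x=z^{-1}x\ \text{ for all } z\in C_N\}.$$
This is a direct summand, since $N$ is invertible. These groups inherit pullbacks, pushforwards and products $k^*(\Y;\ell)\otimes k^*(\Y;\ell')\to k^*(\Y;\ell\ell')$. A continuous $C_N$-valued function $c$ on objects with $\ell'(u)=\ell(u)c(y')/c(y)$ gives an isomorphism $k^*(\Y;\ell)\to k^*(\Y;\ell')$, which we call multiplication by $c$.

Now let the isotropy orders of $\Y$ divide $n$, and let $\beta$ be a normalized continuous 2-cocycle on $\Y$ with values in $C_N$. The central extension $\widetilde\Y$ has arrows $(u,z)$ with $z\in C_N$, composed by $(u,z)(v,z')=(uv,\beta(u,v)zz')$. It is a compact orbifold whose isotropy orders divide $m$. Conjugation by a lift of $u$ takes the loop $(a,z)$ to $(a^u,z\,\ell_\beta(a;u))$, where
$$\ell_\beta(a;u)=\beta(a,u)/\beta(u,a^u).$$
So $\ell_\beta$ is a 1-cocycle on $I\Y$. Since conjugation preserves products of loops, multiplication by the function $\beta(a,b)$ on $\Y^{[2]}$ turns the coefficients $e_1^*\ell_\beta\cdot e_2^*\ell_\beta$ into $e_3^*\ell_\beta$.

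\begin{definition}\label{def Korb}
For $\Y$ almost complex, $K^*_{orb}(\Y,\beta)$ is the $R_0$-module $k^*(I\Y;\ell_\beta)$ with the product
$$x\bullet y=e_{3!}\big(\beta\cdot e_1^*x\cdot e_2^*y\cdot\lambda_{-1}(D_\Y)\big).$$
For a field $E$ with $R_0\subset E\subset\C$, the twisted Chen-Ruan cohomology $H^*_{CR}(\Y,\beta;E)$ is the cohomology of $I\Y$ with coefficients in the rank one local system over $E$ defined by $\ell_\beta$, with the product
$$x\circ y=e_{3*}\big(\beta\cdot e_1^*x\cdot e_2^*y\cdot\eu(D_\Y)\big).$$
\end{definition}

For $\beta=1$ the first ring is the Borel ring of \cite{BU}, or the small orbifold K-theory of \cite{JKK}, with coefficients in $R_0$. The second is the Chen-Ruan ring twisted by the inner local system of the flat gerbe $\beta$ \cite{Rua,PRY}. Both split as products of rings over the components of $\Y$.

\subsection{The character map}

The two results of this section adapt familiar statements to our coefficients. They are the decomposition theorem for equivariant K-theory \cite{AS89,Vis,AR} and the Lefschetz formula for pushforwards (cf.\ \cite{Toe}).

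Let the isotropy orders of $\Y$ divide $m$. A bundle $W$ on $\Y$, pulled back to $I\Y$, is the sum of the eigenbundles $W^\omega$ of the tautological loop $h$. The formula
$$\chi(W)=\sum_\omega\omega\,W^\omega$$
defines a natural multiplicative map $\chi:K^*(\Y)\to k^*(I\Y)\otimes R_0$. It extends to pairs, and hence to odd degree and to compact supports. Write $W^{\fix}=W^1$ and $W^{\mov}=\bigoplus_{\omega\ne1}W^\omega$, and set
$$\varepsilon(W)=\prod_{\omega\ne1}\ \sum_i(-\omega)^i\Lambda^iW^\omega,\qquad
\Delta(W)=\prod_{\omega\neq1}(1-\omega)^{\rk W^\omega}.$$
The locally constant function $\Delta(W)=\det(1-h\,|\,W^{\mov})$ is the rank of $\varepsilon(W)$, and its values are units. So
$$\upsilon(W):=\varepsilon(W)/\Delta(W)\ \in\ 1+J,$$
where $J\subset k^0(I\Y)\otimes R_0$ is the ideal of elements of rank zero. By \eqref{coarse} this ideal is nilpotent. Thus $\varepsilon(W)$ is a unit, and every element of $1+J$ has a unique $n$-th root in $1+J$. The classes $\varepsilon$, $\Delta$ and $\upsilon$ are natural and take direct sums to products.

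Let $(\Y,\beta)$ be as in section \ref{section Borel}. The group $K^*(\widetilde\Y)$ splits according to the character by which the central subgroup $C_N$ acts, and $\tK{\beta}^*(\Y)$ is the summand on which $z$ acts by $z$. The map $I\widetilde\Y\to(I\Y)_{\ell_\beta}$ that forgets the second coordinate of the arrows is a homeomorphism on coarse spaces. By \eqref{coarse} it is an isomorphism in $k^*$. Inverting the coordinate $z$, we obtain
\begin{equation}\label{weight one}
\{x\in k^*(I\widetilde\Y)\otimes R_0\ :\ z^*x=zx\}\ \cong\ k^*(I\Y;\ell_\beta^{-1}).
\end{equation}

\begin{proposition}\label{prop character}
The character map of $\widetilde\Y$ restricts to an isomorphism
$$\chi:\tK{\beta}^*(\Y)\otimes R_0\stackrel{\cong}{\To}k^*(I\Y;\ell_\beta^{-1}).$$
It commutes with pullbacks and takes tensor products to products. If $\gamma$ is a normalized $C_N$-valued 1-cochain, then $\chi(\gamma_*x)=\gamma(h)\,\chi(x)$.
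\end{proposition}

\begin{proof}
Write $\widetilde\Y=[P/G]$. Then $I\widetilde\Y=[IP/G]$ with $IP=\{(p,g):pg=p\}$. The construction $P\mapsto IP$ commutes with attaching $G$-cells and with products by trivial $G$-spaces. So $\chi\otimes R_0$ is a map of cohomology theories on the finite $G$-CW complexes whose isotropy orders divide $m$. On an orbit $G/\Gamma$ it is the character map from the representation ring of $\Gamma$, tensored with $R_0$, to the $R_0$-valued class functions. The orthogonality relations invert this map, since $|\Gamma|$ is a unit. By induction on cells, $\chi\otimes R_0$ is an isomorphism for $\widetilde\Y$.

If $z\in C_N$ acts on a bundle by $z^j$, then multiplying a loop by $z$ multiplies its eigenvalues by $z^j$. So $\chi$ respects the two splittings under $C_N$, and the isomorphism follows from \eqref{weight one}. Naturality is clear. Eigenvalues multiply under tensor products, and $\gamma_*$ multiplies the eigenvalues of $h$ by $\gamma(h)$; this gives the other assertions.
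\end{proof}

\begin{lemma}\label{lemma push}
Let $f:\Y\to\ZZ$ be a representable immersion of compact orbifolds with complex normal bundle $\nu_f$. Assume that the isotropy orders divide $n$, and let $\beta$ be a cocycle on $\ZZ$ as above. Then $If:I\Y\to I\ZZ$ has normal bundle $\nu_f^{\fix}$, and for $x\in\tK{f^*\beta}^*(\Y)$
$$\chi(f_!x)=(If)_!\big(\chi(x)\,\varepsilon(\nu_f)\big).$$
\end{lemma}

\begin{proof}
The inertia orbifold of the total space of a complex bundle $W$ is the total space of $W^{\fix}$. There the Koszul complex of $W$ is the tensor product of the Koszul complex of $W^{\fix}$, on which $h$ acts trivially, with the complex $\Lambda^*W^{\mov}$ with zero differential. So the Thom classes satisfy
\begin{equation}\label{thom}
\chi(t_W)=t_{W^{\fix}}\,\varepsilon(W).
\end{equation}

Lift $f$ to an embedding in a bundle $W$ over $\ZZ$, with a tubular neighborhood modelled on $\nu_f\oplus f^*W$. Passing to inertia orbifolds we get a lift of $If$ to an embedding in $W^{\fix}$, with a tubular neighborhood modelled on $(\nu_f\oplus f^*W)^{\fix}$. Pull these data back to the central extensions and apply $\chi$ to the three steps that define $f_!$. The map $\chi$ commutes with extension by zero, so \eqref{thom} gives
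$$\varepsilon(W)\,\chi(f_!x)=(If)_!\big(\chi(x)\,\varepsilon(\nu_f)\,(If)^*\varepsilon(W)\big).$$
Now use the projection formula and cancel the unit $\varepsilon(W)$.
\end{proof}

\section{Decomposition of the stringy product}

\subsection{The exchange map}

An object of $II\X$ is a pair $(a,h)$ of commuting loops, in which $a$ is an object of $I\X$ and $h$ is a loop at $a$. In the same way, the objects of $I(\X^{[2]})$ are the triples $(a,b;h)$ in which $h$ commutes with $a$ and $b$. The objects of $(I\X)^{[2]}$ are the triples $(h;a,b)$ with the same property. In all three cases the arrows act by simultaneous conjugation. So there are isomorphisms of almost complex orbifolds
\begin{align*}
S&:II\X\to II\X, & (h,a)&\mapsto(a,h),\\
S&:(I\X)^{[2]}\to I(\X^{[2]}), & (h;a,b)&\mapsto(a,b;h).
\end{align*}
They satisfy $Ie_i\circ S=S\circ e_i$, where the maps $e_i$ on the right are those of $I\X$.

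\begin{lemma}\label{lemma exchange}
The exchange map has the following properties.
\begin{enumerate}
\item $S^*\ell_\theta^{-1}=\ell_\theta$.
\item $\gamma_h(a,b)=\theta_h(a,b)$ whenever $h$ commutes with $a$ and $b$.
\item $S^*D^{\fix}\cong D_{I\X}$.
\end{enumerate}
\end{lemma}

\begin{proof}
On the arrow $u$ with source $(h,a)$ the cocycle $\ell_\theta$ has the value
$$\frac{\theta_h(a,u)}{\theta_h(u,a^u)}=
\frac{\phi(h,a,u)\,\phi(a,u,h^u)\,\phi(u,h^u,a^u)}{\phi(a,h,u)\,\phi(h,u,a^u)\,\phi(u,a^u,h^u)}.$$
Exchanging $a$ and $h$ inverts it, which proves (1). In (2) both sides are equal to $\phi(h,a,b)\phi(a,b,h)/\phi(a,h,b)$. For (3), the tangent space of $I\X$ at $h$ is $T^h$. As $h$ commutes with $\Gamma=\langle a,b\rangle$, we have $T^h=\bigoplus\rho\otimes(T_\rho)^h$. The numbers $d_\rho$ depend only on $\rho$, $a$ and $b$. So formula \eqref{D}, applied to $I\X$, gives the $h$-fixed part of $D$.
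\end{proof}

\subsection{Decomposition formula for the stringy ring}

The bundle $n\FF$ lives on $I\X$, so we may define on $II\X$ the units
$$\upsilon(\FF)=\upsilon(n\FF)^{1/n},\qquad
\Delta(\FF)=\prod_{\omega\neq1}\big((1-\omega)^{1/n}\big)^{\rk(n\FF)^\omega}.$$
At $(a,h)$, the weights in $n\FF$ come from $a$ and the eigenvalues $\omega$ come from $h$. The first unit has coefficients in $R_0$, and the second is a locally constant function with values in $R$. Both are natural and multiplicative in the bundle $n\FF$. Lemma \ref{lemma obstruction} therefore yields, on $I(\X^{[2]})$,
\begin{align}
\upsilon(D\oplus\nu)\cdot(Ie_3)^*\upsilon(\FF)&=(Ie_1)^*\upsilon(\FF)\cdot(Ie_2)^*\upsilon(\FF),\label{upsilon}\\
\Delta(D\oplus\nu)\cdot(Ie_3)^*\Delta(\FF)&=(Ie_1)^*\Delta(\FF)\cdot(Ie_2)^*\Delta(\FF).\label{Delta}
\end{align}

Consider the locally constant function $\kappa=S^*\Delta(D\oplus\nu)$ on $(I\X)^{[2]}$, that is,
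$$\kappa(h;a,b)=\det\big(1-h\,\big|\,(D\oplus\nu)^{\mov}_{(a,b)}\big)\ \in R_0^\times.$$
Let $\bullet_\kappa$ be the product on $K^*_{orb}(I\X,\theta)$ given by
$$x\bullet_\kappa y=e_{3!}\big(\kappa\,\theta\cdot e_1^*x\cdot e_2^*y\cdot\lambda_{-1}(D_{I\X})\big).$$

The Galois group $(\Z/m)^\times$ of $R_0$ over $\Z[1/n]$ acts on $K^*_{orb}(I\X,\theta)$ as follows. For $j\in(\Z/m)^\times$ let $\sigma_j$ be the automorphism of $R_0$ that raises $m$-th roots of unity to the power $j$. Let $\widetilde\Y$ be the extension of $\Y=I\X$ defined by $\theta$, and let $p_j$ be the automorphism of $I\widetilde\Y$ that raises loops to the power $j$. Then $(p_j^*)^{-1}\otimes\sigma_j$ preserves the left hand side of \eqref{weight one}, and we transport this action by $S^*$. Thus $j$ conjugates the coefficients and carries the sector of $h$ to the sector of $h^j$.

\begin{theorem}[Decomposition of the stringy ring]\label{thm main}
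Let $\X$ be any compact almost complex orbifold and let $\alpha$ be any twisting.
\begin{enumerate}
\item The map $\Phi_0(x)=S^*\big(\chi(x)\,\upsilon(\FF)\big)$ is a ring isomorphism
$$\big(\tK{\alpha}^*_{st}(\X)\otimes R_0,\star\big)\ \cong\ \big(K^*_{orb}(I\X,\theta),\bullet_\kappa\big).$$
\item It restricts to a ring isomorphism
$$\big(\tK{\alpha}^*_{st}(\X)\otimes\Z[1/n],\star\big)\ \cong\ \big(K^*_{orb}(I\X,\theta),\bullet_\kappa\big)^{(\Z/m)^\times}.$$
\item The map $\Phi(x)=S^*\big(\chi(x)\,\upsilon(\FF)\,\Delta(\FF)\big)$ is a ring isomorphism
$$\big(\tK{\alpha}^*_{st}(\X)\otimes R,\star\big)\ \cong\prod_{\Y\in\pi_0(I\X)}\big(K^*_{orb}(\Y,\theta)\otimes_{R_0}R,\bullet\big).$$
\end{enumerate}
\end{theorem}

\begin{proof}
By Proposition \ref{prop character}, $\chi$ is an isomorphism from $\tK{\theta}^*(I\X)\otimes R_0$ onto $k^*(II\X;\ell_\theta^{-1})$. By Lemma \ref{lemma exchange}(1), $S^*$ maps this group isomorphically onto $k^*(II\X;\ell_\theta)=K^*_{orb}(I\X,\theta)$. Since $\upsilon(\FF)$ is a unit, $\Phi_0$ is bijective.

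Restricting \eqref{thom} to the zero section gives $\chi(\lambda_{-1}D)=\lambda_{-1}(D^{\fix})\varepsilon(D)$. With Proposition \ref{prop character} and Lemma \ref{lemma push} we obtain
$$\chi(x\star y)=(Ie_3)_!\Big(\gamma_h(a,b)\cdot(Ie_1)^*\chi(x)\cdot(Ie_2)^*\chi(y)\cdot\lambda_{-1}(D^{\fix})\cdot\varepsilon(D\oplus\nu)\Big).$$
Put $\chi'(x)=\chi(x)\upsilon(\FF)$. Multiply the last equation by $\upsilon(\FF)$, and use the projection formula, the factorization $\varepsilon=\Delta\,\upsilon$ and \eqref{upsilon}. The result is
$$\chi'(x\star y)=(Ie_3)_!\Big(\Delta(D\oplus\nu)\,\gamma_h(a,b)\cdot(Ie_1)^*\chi'(x)\cdot(Ie_2)^*\chi'(y)\cdot\lambda_{-1}(D^{\fix})\Big).$$
Now apply $S^*$. By parts (2) and (3) of Lemma \ref{lemma exchange},
$$\Phi_0(x\star y)=e_{3!}\big(\kappa\,\theta\cdot e_1^*\Phi_0(x)\cdot e_2^*\Phi_0(y)\cdot\lambda_{-1}(D_{I\X})\big)=\Phi_0(x)\bullet_\kappa\Phi_0(y).$$
This proves (1).

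The $\omega$-eigenbundle of a loop is the $\omega^j$-eigenbundle of its $j$-th power. Hence $p_j^*\chi(x)=\sigma_j\chi(x)$ for every integral class $x$. The same equation holds for $\upsilon(n\FF)$, and for $\upsilon(\FF)$ by uniqueness of $n$-th roots. So $\Phi_0$ is equivariant when the Galois group acts on its source through $R_0$. The extension $\Z[1/n]\subset R_0$ is unramified and Galois, so $(M\otimes R_0)^{(\Z/m)^\times}=M$ for every $\Z[1/n]$-module $M$. This proves (2).

Finally, \eqref{Delta} and the projection formula show that multiplication by the unit $S^*\Delta(\FF)$ turns $\bullet_\kappa$ into $\bullet$. This proves (3).
\end{proof}

By \eqref{coarse}, the right hand sides involve only the ordinary K-theory of coarse spaces. The twisting survives only through roots of unity.

\begin{rem}
The proof uses two facts about $D$, namely Lemma \ref{lemma obstruction} and Lemma \ref{lemma exchange}(3). Both remain true for the bundle $T/(T^a+T^b)$ that defines the virtual product (see \cite{EJK2}), with $\FF$ replaced by $T/T^a$. So the theorem also holds for the virtual products of $\X$ and $I\X$. In that case $\FF$ is a vector bundle, and (3) holds over $R_0$.
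\end{rem}

\subsection{Relation with Chen-Ruan cohomology}

To pass to cohomology we apply the corrected Chern character of \cite{JKK} to the orbifold $I\X$. For a bundle $V$ with Chern roots $x_i$ let $\mu(V)=\prod(1-e^{x_i})/x_i$. Then \cite[Section 2]{AS68}
\begin{equation}\label{RR}
\ch\lambda_{-1}(V)=\eu(V)\mu(V),\qquad \ch(f_!x)=f_*\big(\ch(x)\mu(\nu_f)\big).
\end{equation}
These formulas hold with local coefficients as well, as one sees on the coverings $\Y_\ell$. Let $n\FF_{I\X}$ be the bundle $n\FF$ of the orbifold $I\X$, with rank $r$ and Chern roots $x_i$, and define
$$\mu(\FF_{I\X})=e^{\pi ir/n}\prod_i\Big(\frac{e^{x_i}-1}{x_i}\Big)^{1/n}.$$
Note that $e^{\pi i/n}\in R_0$.

\begin{theorem}\label{thm CR}
Let $E$ be a subfield of $\C$ that contains $R$. For every compact almost complex orbifold $\X$ and every twisting $\alpha$, the map $x\mapsto\ch(\Phi(x))\,\mu(\FF_{I\X})$ is an isomorphism of $E$-algebras
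$$\tK{\alpha}^*_{st}(\X)\otimes E\ \cong\ H^*_{CR}(I\X,\theta;E)=\prod_{\Y\in\pi_0(I\X)}H^*_{CR}(\Y,\theta;E).$$
\end{theorem}

\begin{proof}
By \eqref{coarse}, $\ch$ is an isomorphism from $K^*_{orb}(I\X,\theta)\otimes_{R_0}E$ onto $H^*_{CR}(I\X,\theta;E)$ as vector spaces. Write $\nu_{I\X}$ for the normal bundle of $e_3:(I\X)^{[2]}\to II\X$. By \eqref{RR},
$$\ch(x\bullet y)=e_{3*}\big(\theta\cdot e_1^*\ch x\cdot e_2^*\ch y\cdot\eu(D_{I\X})\cdot\mu(D_{I\X}\oplus\nu_{I\X})\big).$$
Lemma \ref{lemma obstruction}, applied to $I\X$, gives
$$\mu(D_{I\X}\oplus\nu_{I\X})\cdot e_3^*\mu(\FF_{I\X})=e_1^*\mu(\FF_{I\X})\cdot e_2^*\mu(\FF_{I\X}).$$
Hence $x\mapsto\ch(x)\mu(\FF_{I\X})$ is an isomorphism that takes $\bullet$ to $\circ$. Compose it with Theorem \ref{thm main}(3).
\end{proof}

Since $\phi$ is normalized, $\theta=1$ on the untwisted sector $\X\subset I\X$. So $H^*_{CR}(\X;E)$ is a direct factor of the stringy ring for every $\alpha$. For $\alpha=0$ the projection onto this factor is, up to normalization conventions, the Chern character of \cite{JKK,BU,EJK}. The remaining factors describe its kernel.

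For a component $\Y$ of $I\X$, let $H_\Y$ be the subgroup of an isotropy group of $\Y$ that acts trivially on the tangent space of $\Y$. The twisted group algebras $\C^\theta[H_\Y]$ form a local system on $\Y$. Let $r(\Y)$ be the number of orbits of $\pi_1(B\Y)$ on the set of irreducible $\C^\theta[H_\Y]$-modules.

\begin{cor}
The algebra $\tK{\alpha}^*_{st}(\X)\otimes\C$ has a grading by non-negative rational numbers whose part of degree zero is $\C^r$, with $r=\sum_\Y r(\Y)$. In particular it has exactly $r$ maximal ideals. It is semisimple if and only if $\dim\X=0$.
\end{cor}

\begin{proof}
Grade $H^*_{CR}(\Y,\theta;\C)$ by the cohomological degree plus twice the age. Taking ranks in Lemma \ref{lemma obstruction} shows that the product respects this grading. The loops of age zero are the elements of $H_\Y$, so the part of degree zero consists of the $\pi_1(B\Y)$-invariants of $\C^\theta[H_\Y]$. These are central, because the monodromy includes conjugation by $H_\Y$. They are therefore spanned by the orbit sums of the primitive central idempotents. The part of positive degree is a nilpotent ideal. It vanishes if $\dim\X=0$, and otherwise it contains the top cohomology of a component of $\X$.
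\end{proof}

\begin{rem}
Applied to the orbifold $I\X$, the construction of Hu and Wang \cite{HW} gives a second product on $K^*(I\X)\otimes\C$, isomorphic to that of $H^*_{CR}(I\X;\C)$. They observe that it differs from $\star$ already for $\X=[*/G]$. Theorem \ref{thm CR} shows that the two rings are nevertheless always isomorphic.
\end{rem}

\subsection{Examples}

The first two examples show that the coefficients in our theorems cannot be simplified in general. The third is a complete calculation with a non-trivial twisting.

\begin{example}
Let $\X=[*/(\Z/p)]$ with $p$ prime, and let $\alpha=0$. The stringy ring is the group ring of $(\Z/p)^2$. Let $A\subset\C$ be a subring in which $p$ is not invertible. Modulo a maximal ideal of $A$ containing $p$, the ring $A[(\Z/p)^2]$ is local. So for any idempotent, one of the two projective summands it defines has rank zero over the domain $A$, and hence vanishes. Thus there is no decomposition along the $p$ sectors unless $p$ is inverted.
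\end{example}

\begin{example}
Let $\X=\C P[p:1:\dots:1]$ have complex dimension $d\geq1$, with $p$ prime and $\alpha=0$. There is one singular point. A generator $g$ of its isotropy group acts on the tangent space by $\omega=e^{2\pi i/p}$. The twisted sectors are $p-1$ copies of $[*/(\Z/p)]$, labelled by $h=g^j$.

For $0\le k,l<p$, the fiber of $D\oplus\nu$ at $(g^k,g^l)$ is the whole tangent space if $k+l\ge p$, and zero otherwise. So $\kappa(g^j;g^k,g^l)$ is $(1-\omega^j)^d$ in the first case and $1$ in the second. Theorem \ref{thm main}(1) gives
$$K^*_{st}(\X)\otimes R_0\ \cong\ K^*_{orb}(\X,1)\times\prod_{j=1}^{p-1}R_0[t]/\big(t^p-(1-\omega^j)^d\big),$$
in agreement with the rational calculation of \cite{BU}.

Let $E\subset\C$ be a field containing $R_0$. The algebra $H^*_{CR}(I\X;E)$ is the product of the local algebra $H^*_{CR}(\X;E)$ with $p-1$ copies of $E[\Z/p]$, so all its residue fields are $E$. If it is isomorphic to $K^*_{st}(\X)\otimes E$, then every $(1-\omega^j)^d$ is a $p$-th power in $E$, and so is their product $p^d$. Suppose that $p$ is odd and does not divide $d$. A $p$-th root of $p^d$ then generates a non-normal extension of $\Q$. Consequently the two algebras are not isomorphic over the maximal abelian extension of $\Q$, nor over any of its subfields.
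\end{example}

\begin{example}
Let $G=(\Z/2)^3$ act on $T^6=(T^2)^3$ by a sign on each factor, and let $\phi(a,b,c)=(-1)^{a_1b_2c_3}$. Its class is the twisting $\alpha=Sq^1(x_1x_2x_3)$ studied in \cite{ARZ,BU}.

Let $P(r|s)=\C\oplus V\oplus\C v$ be the following unital superalgebra. The space $V$ has even dimension $r$ and odd dimension $s$, the product $V\times V\to\C v$ is a non-degenerate even supersymmetric form, and $v$ annihilates $V$ and itself. We claim that
\begin{equation}\label{torus}
\tK{\alpha}^*_{st}([T^6/G])\otimes\C\ \cong\ P(4|0)^{\otimes3}\times P(2|16)^{24}\times P(0|2)^{96}\times\C^{128}.
\end{equation}

By Theorem \ref{thm CR} we must compute $H^*_{CR}([M/G],\theta_h;\C)$ for each $h\in G$, where $M=(T^6)^h$ and
$$\theta_h(a,b)=(-1)^{h_1a_2b_3+a_1h_2b_3+a_1b_2h_3}.$$
This is the ring of invariants in $\bigoplus_aH^*(M^a)$, where the action of $u\in G$ on the summand of $a$ is multiplied by $(-1)^{\det(h,a,u)}$ and the product is multiplied by $\theta_h(a,b)$.

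All obstruction bundles are zero. Before twisting, $\bigoplus_aH^*(M^a)$ is a graded tensor product with one factor for each coordinate. If $h_i=1$ the factor is $\C^4\otimes\C[\Z/2]$, with trivial action. If $h_i=0$ it is
$$B=H^*(T^2)\oplus\C t_1\oplus\dots\oplus\C t_4,\qquad t_it_j=\delta_{ij}v,\quad t_i\cdot H^{>0}(T^2)=0.$$
Here $v$ is the class of a point, and $\Z/2$ acts by $-1$ on $H^1=H^1(T^2)$ and trivially on $1$, $v$ and the $t_i$.

\begin{itemize}
\item For $h=0$ the invariants are $(B^{\Z/2})^{\otimes3}=P(4|0)^{\otimes3}$.

\item For $h=(1,0,0)$ the sign is $(-1)^{a_2u_3+a_3u_2}$, and the first coordinate contributes $\C^8$. The invariants of $B\otimes B$ are spanned by $1\otimes1$, $v\otimes v$ and
$$V=\langle v\otimes1,\ 1\otimes v\rangle\oplus\bigoplus_i(t_i\otimes H^1)\oplus\bigoplus_i(H^1\otimes t_i).$$
The summands of $V$ multiply to zero with each other, and each pairs non-degenerately with itself into $\C\,(v\otimes v)$. We get $P(2|16)^8$, and the same holds for the other two elements with one non-zero coordinate.

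\item For $h=(1,1,0)$ the sign is $(-1)^{(a_1+a_2)u_3+a_3(u_1+u_2)}$. Invariants exist only on the subgroup $a_3=0$, where $\theta_h$ is trivial. Over each of the $16$ components of $M$ they are $H^{even}(T^2)$ if $a_1+a_2=0$ and $H^1$ if $a_1+a_2=1$. We get $\C^{16}\otimes\C[\langle h\rangle]\otimes H^*(T^2)\cong P(0|2)^{32}$, and the same holds for the other two elements with two non-zero coordinates.

\item For $h=(1,1,1)$ the space $M$ consists of $64$ points, and only $a=0$ and $a=h$ carry invariants. We get $\C^{128}$.
\end{itemize}
This proves \eqref{torus}. The dimension of its right hand side is $216+24\cdot20+96\cdot4+128=1208$, which is the rank found in \cite{BU}.
\end{example}

\end{document}
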